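\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\usepackage[margin=3.3cm]{geometry}
\numberwithin{equation}{section}
\def\Ascr{\mathcal A}\def\Bscr{\mathcal B}\def\Dscr{\mathcal D}\def\Oscr{\mathcal O}
\def\Pscr{\mathcal P}\def\Qscr{\mathcal Q}\def\Yscr{\mathcal Y}\def\Lscr{\mathcal L}\def\Mscr{\mathcal M}
\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\PP{\mathbb P}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator{\HH}{HH}\DeclareMathOperator{\NHH}{NHH}
\DeclareMathOperator{\hh}{hh}\DeclareMathOperator{\id}{id}\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
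\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Autoequivalences of K3 surfaces and phantoms]{Morse inequalities for autoequivalences of K3 surfaces and phantoms on Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $T$ be a cohomologically trivial autoequivalence of the derived category of a projective K3 surface $Y$ of any Picard rank. We prove that the natural transformations from $T$ to the identity satisfy Morse inequalities with respect to an even shift of $\HH^*(Y)$.

We use this to obstruct phantoms on all Fano threefolds. A phantom cannot occur in a two-term semiorthogonal decomposition whose components have no Hochschild cohomology in negative degrees. Moreover, a phantom with no such cohomology satisfies $\hh^0-\hh^1+\hh^2\ge 22$. In particular Krah's phantom, which embeds in a Fano fourfold, embeds in no Fano threefold. Whether some Fano threefold contains a phantom remains open.
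\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $Y$ be a complex projective K3 surface and let $\Aut^0\Dscr^b(Y)$ be the group of autoequivalences which act trivially on $H^*(Y,\ZZ)$. In Picard rank $1$ this group was computed by Bayer and Bridgeland \cite{BB}, building on \cite{Bri,Kaw}: it is generated by the shift $[2]$ and by squares of spherical twists. In higher Picard rank its description is the subject of a conjecture of Bridgeland \cite{Bri}.

Our first result constrains the elements of this group in every Picard rank. For Fourier--Mukai functors $\Phi,\Psi$ we write $\Ext^*(\Phi,\Psi)$ for the $\Ext$ groups between their kernels. For example $\Ext^*(\id,\id)=\HH^*(Y)$ has Poincar\'e polynomial $1+22x^2+x^4$.

\begin{theorem}[Theorem \ref{thm:morse}]\label{thm:intro1}
Let $Y$ be a projective K3 surface, $L$ an ample line bundle and $T\in\Aut^0\Dscr^b(Y)$. Then there is an integer $k$ such that
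\[
\sum_j\dim\Ext^j(T,\id)\,x^j=x^{2k}(1+22x^2+x^4)+(1+x)Q(x)
\]
for a Laurent polynomial $Q$ with non-negative coefficients, and such that
\[
\dim\Ext^{-2k}(-\otimes L^{-1},T)\ge h^0(Y,L).
\]
\end{theorem}

The proof specialises twice. We first deform $Y$, together with $T$, to a surface of Picard rank $1$, where \cite{BB} applies. We then deform that surface along a gerbe. No spherical bundle survives this deformation, and $T$ turns into the shift $[2k]$. The idea of simplifying an autoequivalence on a general deformation is due to Huybrechts, Macr\`i and Stellari \cite{HMS}; see also \cite{Re}. The two steps adapt constructions of Lieblich--Olsson \cite{LO} and Huybrechts--Thomas \cite{HT1} respectively.

\subsection{Application to phantoms on Fano threefolds}
A non-zero admissible subcategory $\Ascr\subset\Dscr^b(X)$ is a \emph{quasi-phantom} if $\HH_*(\Ascr)=0$, and a \emph{phantom} if in addition $K_0(\Ascr)=0$. The first phantoms were found in \cite{BBKS,GO}. Krah \cite{Kr} constructed one on a rational surface, as the orthogonal to an exceptional collection of maximal length, and many more are now known, see e.g.\ \cite{MXY,LS}. Fano varieties with phantoms exist in every dimension $\ge4$. Whether a Fano threefold can contain a phantom is asked in \cite[Problem 21]{JS}. A special case is raised by Nordskova and Van den Bergh \cite{NV}. They classify the full exceptional collections on $\PP^3$, $Q_3$, $V_5$ and $V_{22}$, and point out that it is unknown whether every exceptional collection of length $4$ is full.

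We obtain an obstruction which applies to all Fano threefolds and to arbitrary semiorthogonal decompositions. Put $\hh^j(\Ascr)=\dim\HH^j(\Ascr)$.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro2}
Let $X$ be a Fano threefold with $(-K_X)^3=2g-2$, and let $\Dscr^b(X)=\langle\Ascr,\Bscr\rangle$. Assume that $\Ascr\neq0$ and $\HH_0(\Ascr)=0$. Then there is an odd integer $m>0$ for which one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\HH^{-m}(\Ascr)\neq0$;
\item $\hh^{-m}(\Bscr)\ge g+1$ and $\sum_{j\le2}(-1)^j\hh^j(\Ascr)\ge22$.
\end{enumerate}
\end{theorem}

Derived categories of varieties and of finite-dimensional algebras have no Hochschild cohomology in negative degrees. Theorem \ref{thm:intro2} shows that a Fano threefold cannot be cut into two pieces with this property so that one piece is a phantom. It also gives a condition on the phantom alone, which separates dimension $3$ from dimension $4$.

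\begin{corollary}[Corollary \ref{cor:krah}]
Krah's phantom is an admissible subcategory of a Fano fourfold. It is not an admissible subcategory of any Fano threefold, nor of any threefold with a smooth anticanonical K3 surface, nor of any Enriques surface.
\end{corollary}

For the collections considered in \cite{NV} we can rule out alternative (b). Recall that the usual way of proving that a collection of maximal length is not full is to show that its height, in the sense of Kuznetsov \cite{Ku2}, is positive.

\begin{theorem}[Theorem \ref{thm:four}]\label{thm:intro3}
Let $X$ be $\PP^3$, $Q_3$, $V_5$ or $V_{22}$. An exceptional collection of four objects of $\Dscr^b(X)$ is full if and only if its orthogonal $\Ascr$ satisfies $\HH^{-1}(\Ascr)=0$. In particular no such collection has positive height.
\end{theorem}

Here is how Theorem \ref{thm:intro1} enters. Restriction to an anticanonical K3 surface $Y\subset X$ attaches spherical twists $T_\Ascr,T_\Bscr\in\Aut\Dscr^b(Y)$ to the two components, and their product is $-\otimes\omega_X|_Y[2]$. This device is used in \cite{NV} for full exceptional collections. One dimension lower, it is used by Pirozhkov \cite{Pi} and Borisov--Kemboi \cite{BK} to exclude phantoms on certain surfaces. If $\HH_0(\Ascr)=0$ then $T_\Ascr$ is cohomologically trivial, so it has an integer $k$. Our key observation (Lemma \ref{lem:key}) is that
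\[
\Ext^j(T_\Ascr,\id)\cong\HH^{j-1}(\Ascr)\qquad\text{for }j\le0,
\]
and likewise for $\Bscr$. Hence $k\le0$ gives (a), while $k\ge1$ gives (b).

\begin{remark}
These results fall short of answering \cite[Problem 21]{JS}. We exclude neither (a) nor (b) in general, and we have no example realising either. The vanishing of negative Hochschild cohomology is a real restriction: it fails for some categories generated by an exceptional pair, such as the Kronecker quiver with arrows of degrees $0$ and $2$. See also Remark \ref{rem:limit}.
\end{remark}

\section{Generalities}
All varieties are smooth and projective over $\CC$ unless stated otherwise, and all functors are derived. Admissible subcategories carry their induced dg-enhancements. Functors between them are represented by kernels, or equivalently by bimodules, and cones, adjunctions and $\Ext$ groups of functors are taken at this level \cite{AL}. All graded $\Ext$ spaces below have finite total dimension.

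\subsection{Hochschild homology and cohomology}
For an admissible subcategory $\Ascr\subset\Dscr^b(Z)$ with Serre functor $S_\Ascr$ one has
\[
\HH^j(\Ascr)=\Ext^j(\id,\id),\qquad \HH_{-j}(\Ascr)=\Ext^j(\id,S_\Ascr).
\]
Hochschild homology is additive in semiorthogonal decompositions, and $\HH_*(\Ascr)$ is the image of the endomorphism of $\HH_*(Z)$ induced by the projection onto $\Ascr$ \cite[\S7]{Ku1}. There are isomorphisms $\HH_j(Z)\cong\bigoplus_{p-q=j}H^{p,q}(Z)$ under which the action of a Fourier--Mukai functor becomes its usual action on cohomology \cite[Theorem 1.2]{MS}.

On a Fano threefold $X$ one has $h^{p,q}=0$ for $|p-q|\ge2$. So every admissible $\Ascr\subset\Dscr^b(X)$ satisfies
\begin{equation}\label{eq:level}
\HH_j(\Ascr)=0\qquad\text{for }|j|\ge2.
\end{equation}

\subsection{Spherical functors}\label{sec:sph}
\begin{definition}\label{def:anti}
A morphism $f:Y\to Z$ from a K3 surface is \emph{anticanonical} if either
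\begin{enumerate}
\item $Z$ is a threefold and $f$ is the inclusion of an anticanonical divisor, or
\item $Z$ is a surface and $f$ is a double cover with $f_*\Oscr_Y\cong\Oscr_Z\oplus\omega_Z$.
\end{enumerate}
\end{definition}
Every Fano threefold has a smooth anticanonical divisor, which is a K3 surface \cite{Sh}. The canonical cover of an Enriques surface is an example of the second kind.

In both cases $f^*$ is a spherical functor \cite[\S2]{KP} and there is a triangle $S_Z[-3]\to\id\to f_*f^*$. Let $\iota:\Ascr\to\Dscr^b(Z)$ be an admissible subcategory. Put $F=f^*\iota$, and let $R=\iota^!f_*$ be its right adjoint. Since $S_\Ascr=\iota^!S_Z\iota$, we have triangles
\begin{gather}
S_\Ascr[-3]\to\id_\Ascr\to RF,\label{eq:cotwist}\\
FR\to\id_{\Dscr^b(Y)}\to T_\Ascr,\label{eq:twist}
\end{gather}
the second of which defines $T_\Ascr$. If $\Ascr$ is generated by an exceptional object $E$, then $T_\Ascr$ is the twist $T_{f^*E}$ along the spherical object $f^*E$.

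\begin{proposition}[{\cite[\S3]{AA}, \cite[Theorem A.1]{KP}}]\label{prop:factor}
The functor $T_\Ascr$ is an autoequivalence. If $\Ascr=\langle\Ascr_1,\Ascr_2\rangle$ then $T_\Ascr\cong T_{\Ascr_1}T_{\Ascr_2}$. If $Z$ is a threefold and $\Ascr=\Dscr^b(Z)$, then $T_\Ascr\cong-\otimes\omega_Z|_Y[2]$.
\end{proposition}

\subsection{K3 surfaces of Picard rank 1}
\begin{theorem}[{\cite[Theorems 1.3, 1.4, Remark 6.10]{BB}, \cite[Theorem 1.3]{Kaw}}]\label{thm:BB}
Let $Y$ be a K3 surface of Picard rank $1$. Then $\Aut^0\Dscr^b(Y)$ is the product of $\ZZ\cdot[2]$ and the free group on the $T_S^2$, where $S$ runs over the spherical vector bundles. Every spherical object has, up to sign, the Mukai vector of a spherical vector bundle. Two spherical objects with the same Mukai vector lie in the same $\Aut^0\Dscr^b(Y)$-orbit.
\end{theorem}

We write $k:\Aut^0\Dscr^b(Y)\to\ZZ$ for the projection onto the first factor, so that $k([2])=1$.

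\begin{lemma}\label{lem:central}
For $Y$ of Picard rank $1$, the subgroup $\ker k$ is normal in $\Aut\Dscr^b(Y)$, and the image of $\Aut^0\Dscr^b(Y)$ in the quotient is central.
\end{lemma}
\begin{proof}
Any spherical object is of the form $S'=u(S)[n]$ with $S$ a spherical bundle and $u\in\Aut^0\Dscr^b(Y)$. Thus $T_{S'}^2=uT_S^2u^{-1}$ lies in $\ker k$. Hence $\ker k$ is generated by the squares of all spherical twists, and this set is stable under conjugation. The image of $\Aut^0\Dscr^b(Y)$ in the quotient is generated by $[2]$.
\end{proof}

\subsection{Morse inequalities}
For Laurent polynomials $p,q\in\ZZ[x^{\pm1}]$ we write $p\succeq q$ if $p-q=(1+x)Q$ where $Q$ has non-negative coefficients. This relation is transitive, and it implies that each coefficient of $p$ is at least the corresponding coefficient of $q$. Let $p(C)=\sum_j\dim H^j(C)\,x^j$ be the Poincar\'e polynomial of a complex of vector spaces.

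\begin{lemma}\label{lem:dvr}
Let $C$ be a perfect complex over a discrete valuation ring with residue field $\kappa$ and fraction field $K$. Then $p(C\otimes\kappa)\succeq p(C\otimes K)$.
\end{lemma}
\begin{proof}
The complex $C$ is a sum of shifts of cyclic modules. A free summand contributes the same monomial to both sides. A torsion summand in degree $j$ contributes $x^{j-1}(1+x)$ on the left and nothing on the right.
\end{proof}

\section{Deforming an autoequivalence to Picard rank 1}
Let $Y$ be a projective K3 surface with an ample line bundle $L$. Put $\Lambda=\CC[[s]]$ and $\Lambda_n=\Lambda/(s^{n+1})$, and let $\bar K$ be an algebraic closure of $\CC((s))$. We use the deformation theory and the local Torelli theorem for K3 surfaces as presented in \cite{Hu}.

\begin{lemma}\label{lem:family}
There is a smooth projective family $\Yscr\to\Spec\Lambda$ with an ample line bundle $\Lscr$, whose closed fibre is $(Y,L)$ and whose geometric generic fibre has Picard rank $1$.
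\end{lemma}
\begin{proof}
The formal deformation space of $(Y,L)$ is smooth, with tangent space the annihilator of $c_1(L)$ in $H^1(Y,T_Y)$. As $\Pic(Y)$ is countable, there is a tangent vector which pairs non-trivially with every line bundle $M\notin\QQ L$. Choose a formal arc with this tangent vector and algebraise it using $L$.

A line bundle on $\Yscr_{\bar K}$ extends to $\Yscr\otimes\CC[[s^{1/n}]]$ for some $n$. Its specialisation $M$ therefore deforms over $\CC[[s^{1/n}]]$. If $M\notin\QQ L$ then the locus where $M$ deforms is cut out in $\Spec\Lambda$ by a series with non-zero linear term, which is a contradiction. Since specialisation is injective on Picard groups, the lemma follows.
\end{proof}

The next proof follows \cite[\S6]{LO}, with the local Torelli theorem added to identify the two deformations.

\begin{proposition}\label{prop:deform}
Let $P$ be the kernel of $T\in\Aut^0\Dscr^b(Y)$. Then $P$ extends to a perfect complex $\Pscr$ on $\Yscr\times_\Lambda\Yscr$. Its restriction $\Pscr_{\bar K}$ is the kernel of a cohomologically trivial autoequivalence of $\Dscr^b(\Yscr_{\bar K})$.
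\end{proposition}
\begin{proof}
Put $Y_n=\Yscr\otimes\Lambda_n$. By \cite{Li}, the stack of simple perfect complexes without negative self-extensions on the fibres of $\Yscr$ is a $\mathbb G_m$-gerbe over an algebraic space $\Mscr$, locally of finite type over $\Lambda$.

For $y\in Y$ the object $G=T(\Oscr_y)$ defines a point of $\Mscr$, and $\Mscr$ is smooth over $\Lambda$ at this point (cf.\ \cite{In}). Indeed, the trace $\Ext^2(G,G)\to H^2(\Oscr_Y)$ is an isomorphism by Serre duality. It sends the obstruction to extending a deformation of $G$ to the obstruction to extending its determinant \cite{HT2}. That determinant is trivial, because $c_1(G)=0$ and $H^1(\Oscr_Y)=0$.

Since $T$ is an equivalence, the morphism $y\mapsto T(\Oscr_y)$ from $Y$ to the closed fibre of $\Mscr$ is injective and bijective on tangent spaces. So it is an open immersion. The open subspaces $Y_n'\subset\Mscr\otimes\Lambda_n$ supported on its image form a formal deformation of $Y$.

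There is a twisted universal complex on $Y'_n\times_{\Lambda_n}Y_n$. Its direct image on $Y_n'$ has rank $\chi(G)=1$, so the determinant of this direct image is a twisted line bundle. Tensoring with its inverse, we get a compatible system of untwisted perfect complexes $P_n$. For $n=0$ the determinant in question, computed from $P$, is trivial, since $\ch(P)=\ch(\Oscr_\Delta)$. Hence $P_0\cong P$.

Trivialise relative de Rham cohomology by the Gauss--Manin connection. The class $\ch_2(P_n)$ is horizontal and lies in $F^2H^4$, see \cite[\S4]{Bl}. So it is the constant class $\ch_2(P)=[\Delta]$, and the corresponding endomorphism of $H^2(Y,\CC)\otimes\Lambda_n$, namely the identity, takes $F^2H^2(Y'_n)$ to $F^2H^2(Y_n)$. Thus $Y'_n$ and $Y_n$ have the same period, and by the local Torelli theorem they are isomorphic as deformations of $Y$. These isomorphisms are unique, as $H^0(T_Y)=0$, and hence compatible. By Grothendieck's existence theorem for complexes \cite[Proposition 3.6.1]{Li} the $P_n$ come from a perfect complex $\Pscr$ on $\Yscr\times_\Lambda\Yscr$.

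The cones of the unit and counit for $\Pscr$ and its adjoint kernel vanish on the closed fibre. By properness they vanish. So $\Pscr_{\bar K}$ defines an equivalence. It acts trivially on cohomology because $\ell$-adic Chern classes are compatible with specialisation.
\end{proof}

\section{Twisted deformations and Morse inequalities}
\subsection{Families of twisted kernels}
In this section we work in the analytic topology; for twisted sheaves in this setting see \cite{Ca}. By GAGA this does not affect $\Ext$ groups of kernels on $Y\times Y$.

Choose a Stein cover of $Y$ and a \v Cech cocycle $\beta$ representing a generator of $H^2(Y,\Oscr_Y)$. Let $t$ be the coordinate on $\CC$. The cocycle $\alpha=\exp(t\beta)$ defines a gerbe on $Y\times\CC$ which is trivialised over $t=0$.

\begin{definition}
A \emph{family of kernels} is a bounded complex $\Qscr$ of $(\alpha^{-1}\boxtimes\alpha)$-twisted sheaves on $Y\times Y\times\CC$ with coherent cohomology. We write $\Qscr_t$ for its derived restriction to the fibre over $t$.
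\end{definition}

Such a complex is locally perfect, and $\Qscr_0$ is an ordinary kernel. The twisting is canonically trivial along $\Delta\times\CC$, so each line bundle $M$ on $Y$ gives a family $M_{\Delta\times\CC}$.

Families of kernels can be convolved relative to $\CC$: the twistings on the middle factor cancel, and Grauert's theorem gives coherence. The unit is $\Oscr_{\Delta\times\CC}$. A family also has an adjoint, the transpose of $\Qscr^\vee[2]$. Both operations commute with restriction to fibres. Finally, for two families $\Qscr,\Qscr'$ the complex $R\mathcal Hom(\Qscr,\Qscr')$ is untwisted. Its direct image on $\CC$ has bounded coherent cohomology, and its derived fibre at $t$ is $\RHom(\Qscr_t,\Qscr'_t)$.

\begin{lemma}\label{lem:generic}
For every $t$, the twisted groups $\Ext^*(\Oscr_\Delta,\Oscr_\Delta)$ on the fibre over $t$ have Poincar\'e polynomial $1+22x^2+x^4$. Moreover $\Hom(L^{-1}_\Delta,\Oscr_\Delta)=H^0(Y,L)$ for every line bundle $L$.
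\end{lemma}
\begin{proof}
The local $\mathcal Ext$ sheaves do not depend on the twisting. This gives the second claim, and a spectral sequence $H^p(Y,\wedge^qT_Y)\Rightarrow\Ext^{p+q}(\Oscr_\Delta,\Oscr_\Delta)$. Its terms have dimensions $1$, $22$, $1$ in total degrees $0$, $2$, $4$ and vanish otherwise, so it degenerates.
\end{proof}

\subsection{Squares of spherical twists}
The following is a twisted version of the relation between $\PP$-twists and spherical twists found in \cite{HT1}.

\begin{proposition}\label{prop:square}
Let $S$ be a spherical vector bundle on $Y$. There is a family of kernels $\Qscr$ which is isomorphic to $\Oscr_{\Delta\times\CC}$ over $t\ne0$ and such that $\Qscr_0$ is the kernel of $T_S^2$.
\end{proposition}
\begin{proof}
Put $G=S^\vee\boxtimes S$, with its trace map $\tr:G\to\Oscr_\Delta$. Let $j$ be the inclusion of the fibre $t=0$. The sequence
\[
0\to\Oscr_{\Delta\times\CC}\xrightarrow{\ t\ }\Oscr_{\Delta\times\CC}\to j_*\Oscr_\Delta\to0
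\]
has a connecting morphism $\partial$. Define
\[
\Qscr=\cone\bigl(j_*G[-1]\xrightarrow{\ j_*\tr\ }j_*\Oscr_\Delta[-1]\xrightarrow{\ \partial\ }\Oscr_{\Delta\times\CC}\bigr).
\]
The claim over $t\ne0$ is clear. To compute $\Qscr_0$, note that the cohomology sheaves of $j^*j_*G$ give a triangle
\[
G[-2]\xrightarrow{\ h\ }G\to j^*j_*G[-1].
\]
By naturality of this triangle in $G$, the composition $G\to j^*j_*G[-1]\to\Oscr_\Delta$ is $\pm\tr$. In particular $\tr\circ h=0$. Let $\epsilon$ generate $\Ext^2(S,S)$. The space $\Ext^2(G,G)$ has basis $\epsilon^\vee\boxtimes1$, $1\boxtimes\epsilon$, and composition with $\tr$ sends both elements to $\epsilon\in\Ext^2(G,\Oscr_\Delta)=\Ext^2(S,S)$. Therefore
\[
h=\lambda(\epsilon^\vee\boxtimes1-1\boxtimes\epsilon)\qquad\text{for some }\lambda\in\CC.
\]

Suppose that $\lambda=0$. Then $G[1]\to j^*j_*G$ has a retraction. By adjunction it corresponds to an extension $0\to j_*G\to\widetilde G\to j_*G\to0$ in which multiplication by $t$ maps the quotient isomorphically onto the subsheaf. So $\widetilde G$ is a twisted vector bundle on $Y\times Y\times\Spec\CC[t]/(t^2)$. Restricting to $\{y\}\times Y$, we find an $\alpha$-twisted vector bundle of positive rank $r$ on $Y\times\Spec\CC[t]/(t^2)$. Divide its determinant by the reduction of this determinant modulo $t$. The result is an $\alpha^r$-twisted line bundle with transition functions $1+t\gamma_{ab}$, and $r\beta$ is the coboundary of $\gamma$. This contradicts the choice of $\beta$.

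Hence $\lambda\ne0$. The extension of $\tr$ to $\cone(h)$ is unique, because $\Ext^1(S,S)=0$. So $\Qscr_0=\cone(\cone(h)\to\Oscr_\Delta)$ is by definition the kernel of the $\PP$-twist of $S$, which is $T_S^2$ by \cite[Proposition 2.9]{HT1}.
\end{proof}

\subsection{Main result}
\begin{theorem}\label{thm:morse}
Let $Y$ be a projective K3 surface, $L$ an ample line bundle and $T\in\Aut^0\Dscr^b(Y)$. There is an integer $k$ such that
\begin{gather}
\sum_j\dim\Ext^j(T,\id)\,x^j\succeq x^{2k}(1+22x^2+x^4),\label{eq:morse1}\\
\dim\Ext^{-2k}(-\otimes L^{-1},T)\ge h^0(Y,L).\label{eq:morse2}
\end{gather}
If $Y$ has Picard rank $1$, one may take $k=k(T)$.
\end{theorem}
\begin{proof}
Assume first that $Y$ has Picard rank $1$. By Theorem \ref{thm:BB},
\[
T\cong T_{S_1}^{\pm2}\cdots T_{S_n}^{\pm2}[2k]
\]
with spherical vector bundles $S_i$ and $k=k(T)$. Convolve the families given by Proposition \ref{prop:square}, taking adjoints for the negative exponents, and shift by $2k$. We obtain a family $\Qscr$ such that $\Qscr_0$ is the kernel of $T$ and $\Qscr_t\cong\Oscr_\Delta[2k]$ for $t\ne0$. Now apply Lemma \ref{lem:dvr} to the stalks at $t=0$ of the direct images on $\CC$ of
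\[
R\mathcal Hom(\Qscr,\Oscr_{\Delta\times\CC})\qquad\text{and}\qquad R\mathcal Hom(L^{-1}_{\Delta\times\CC},\Qscr).
\]
Their generic ranks can be read off at a general $t\neq0$, where they are given by Lemma \ref{lem:generic}. This yields \eqref{eq:morse1} and \eqref{eq:morse2}.

In general take $\Yscr$, $\Lscr$ and $\Pscr$ as in Lemma \ref{lem:family} and Proposition \ref{prop:deform}. The fields $\bar K$ and $\CC$ are abstractly isomorphic, so the case already treated applies to $(\Yscr_{\bar K},\Lscr_{\bar K},\Pscr_{\bar K})$ and provides an integer $k$. By Kodaira vanishing and Riemann--Roch, $h^0(\Lscr_{\bar K})=h^0(L)$. The complexes $\RHom(\Pscr,\Oscr_\Delta)$ and $\RHom(\Lscr^{-1}_\Delta,\Pscr)$, computed on $\Yscr\times_\Lambda\Yscr$, are perfect over $\Lambda$ and commute with base change. A second application of Lemma \ref{lem:dvr} finishes the proof.
\end{proof}

\section{Phantoms on Fano threefolds}
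\subsection{Twists and Hochschild cohomology}
Let $f:Y\to Z$ be anticanonical in the sense of Definition \ref{def:anti}. We keep the notation of \S\ref{sec:sph}.

\begin{lemma}\label{lem:key}
Let $\Ascr\subset\Dscr^b(Z)$ be a non-zero admissible subcategory satisfying \eqref{eq:level}. Then
\begin{equation}\label{eq:key}
\Ext^j(T_\Ascr,\id)\cong\HH^{j-1}(\Ascr)\qquad\text{for all }j\le0.
\end{equation}
If moreover $\HH_0(\Ascr)=0$, then $T_\Ascr\in\Aut^0\Dscr^b(Y)$ and
\begin{equation}\label{eq:euler}
\sum_{j\le2}(-1)^j\hh^j(\Ascr)\ \ge\ 23-\sum_{j\le3}(-1)^j\dim\Ext^j(T_\Ascr,\id).
\end{equation}
\end{lemma}
\begin{proof}
By adjunction we may put
\[
V^j:=\Ext^j(FR,\id)\cong\Ext^j(R,R)\cong\Ext^j(F,F)\cong\Ext^j(\id,RF).
\]
These isomorphisms identify the counit with the unit. The triangles \eqref{eq:cotwist} and \eqref{eq:twist} give long exact sequences
\begin{gather}
\cdots\to\HH_{3-j}(\Ascr)\to\HH^j(\Ascr)\to V^j\to\HH_{2-j}(\Ascr)\to\cdots,\label{eq:les1}\\
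\cdots\to\Ext^j(T_\Ascr,\id)\to\HH^j(Y)\to V^j\to\Ext^{j+1}(T_\Ascr,\id)\to\cdots.\label{eq:les2}
\end{gather}
By \eqref{eq:level} and \eqref{eq:les1} we have $\HH^j(\Ascr)\cong V^j$ for $j\le0$. Since $\Ascr\ne0$, the identity of $\id_\Ascr$ is non-zero, and so is its image in $V^0$, which is the unit. This element is also the image of $1\in\HH^0(Y)=\CC$. Hence $\HH^0(Y)\to V^0$ is injective. As $\HH^j(Y)=0$ for $j<0$, we get $\Ext^j(T_\Ascr,\id)\cong V^{j-1}$ for $j\le0$ from \eqref{eq:les2}. This proves \eqref{eq:key}.

Now let $\HH_0(\Ascr)=0$. Then $\HH_j(\Ascr)=0$ for all even $j$, so the projection $\iota\iota^!$ acts by zero on the even cohomology of $Z$. Since $Y$ has only even cohomology, $FR=f^*\iota\iota^!f_*$ acts by zero on $H^*(Y,\QQ)$. Thus $T_\Ascr$ is cohomologically trivial.

The sequence \eqref{eq:les1} may be cut off after $V^2$, because the next term is $\HH_0(\Ascr)=0$. This gives
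\[
\sum_{j\le2}(-1)^j\dim V^j=\sum_{j\le2}(-1)^j\hh^j(\Ascr)-\dim\HH_1(\Ascr).
\]
The sequence \eqref{eq:les2} may be cut off after $\Ext^3(T_\Ascr,\id)$, because $\HH^3(Y)=0$. This shows that the left-hand side above equals the right-hand side of \eqref{eq:euler}.
\end{proof}

\begin{proposition}\label{prop:cases}
Let $\Ascr\subset\Dscr^b(Z)$ be non-zero and admissible, with $\HH_j(\Ascr)=0$ for $j\ne\pm1$. Let $k$ be an integer for which $T_\Ascr$ satisfies \eqref{eq:morse1}.
\begin{enumerate}
\item If $k\le0$ then $\HH^{2k-1}(\Ascr)\ne0$.
\item If $k\ge1$ then $\sum_{j\le2}(-1)^j\hh^j(\Ascr)\ge22$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:morse1} we have $\Ext^{2k}(T_\Ascr,\id)\ne0$, so (1) follows from \eqref{eq:key}. Let $k\ge1$, and write the left-hand side of \eqref{eq:morse1} as $x^{2k}(1+22x^2+x^4)+(1+x)\sum_jq_jx^j$ with $q_j\ge0$. The alternating sum of its coefficients in degrees $\le3$ is $1-q_3$ if $k=1$ and $-q_3$ if $k\ge2$. In both cases it is at most $1$, and (2) follows from \eqref{eq:euler}.
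\end{proof}

\subsection{Main result}
\begin{theorem}\label{thm:main}
Let $X$ be a Fano threefold with $(-K_X)^3=2g-2$, and let $\Dscr^b(X)=\langle\Ascr,\Bscr\rangle$ with $\Ascr\ne0$ and $\HH_0(\Ascr)=0$. Then there is an odd integer $m>0$ for which one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\HH^{-m}(\Ascr)\neq0$;
\item $\hh^{-m}(\Bscr)\ge g+1$ and $\sum_{j\le2}(-1)^j\hh^j(\Ascr)\ge22$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a smooth anticanonical divisor $Y\subset X$ and put $L=\omega_X^{-1}|_Y$. This line bundle is ample, and $h^0(L)=L^2/2+2=g+1$. Both components satisfy \eqref{eq:level}, and $\Bscr\ne0$ because $\HH_0(X)\ne0$. By Lemma \ref{lem:key} we can apply Theorem \ref{thm:morse} to $T_\Ascr$ and $L$. Let $k$ be the resulting integer.

If $k\le0$, then (a) holds with $m=1-2k$ by Proposition \ref{prop:cases}(1).

Let $k\ge1$. The second inequality of (b) is Proposition \ref{prop:cases}(2). By Proposition \ref{prop:factor} we have $T_\Ascr T_\Bscr\cong-\otimes L^{-1}[2]$. Composing with $T_\Ascr$ therefore gives
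\[
\Ext^{2-2k}(T_\Bscr,\id)\cong\Ext^{-2k}(-\otimes L^{-1},T_\Ascr).
\]
The right-hand side has dimension at least $g+1$ by \eqref{eq:morse2}. Since $2-2k\le0$, the left-hand side is $\HH^{1-2k}(\Bscr)$ by \eqref{eq:key} applied to $\Bscr$. So (b) holds with $m=2k-1$.
\end{proof}

\begin{corollary}\label{cor:connected}
Let $X$ be a Fano threefold and $\Dscr^b(X)=\langle\Ascr,\Bscr\rangle$. If $\HH^{<0}(\Ascr)=\HH^{<0}(\Bscr)=0$, then neither component is a quasi-phantom.
\end{corollary}
\begin{proof}
For $\Ascr$ this is Theorem \ref{thm:main}. For $\Bscr$ apply the theorem to the mutated decomposition $\langle\Bscr,\Ascr\otimes\omega_X^{-1}\rangle$.
\end{proof}

\begin{corollary}\label{cor:intrinsic}
Let $Z$ be a threefold or a surface admitting an anticanonical morphism from a K3 surface. If $\Ascr\subset\Dscr^b(Z)$ is a quasi-phantom with $\HH^{<0}(\Ascr)=0$, then
\[
\hh^0(\Ascr)-\hh^1(\Ascr)+\hh^2(\Ascr)\ge22.
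\]
\end{corollary}
\begin{proof}
Combine Lemma \ref{lem:key}, Theorem \ref{thm:morse} and Proposition \ref{prop:cases}.
\end{proof}

\section{Examples}
Let $\Bscr\subset\Dscr^b(Z)$ be generated by an exceptional collection and let $\Ascr=\Bscr^\perp$. Kuznetsov \cite{Ku2} constructs a graded space $\NHH^*$, the normal Hochschild cohomology of the collection, and a long exact sequence
\begin{equation}\label{eq:nhh}
\cdots\to\NHH^j\to\HH^j(Z)\to\HH^j(\Ascr)\to\NHH^{j+1}\to\cdots.
\end{equation}
The \emph{height} of the collection is the least $j$ with $\NHH^j\neq0$. If the height is at least $4$, then $\HH^j(\Ascr)\cong\HH^j(Z)$ for $j\le2$. In this situation Corollary \ref{cor:intrinsic} can be tested on the variety where the phantom was found.

\begin{corollary}\label{cor:krah}
Let $\Ascr$ be Krah's phantom on the blow-up $\Sigma$ of $\PP^2$ in ten general points. Then $\Ascr$ embeds as an admissible subcategory in a Fano fourfold. It does not embed in any variety admitting an anticanonical morphism from a K3 surface, and in particular not in a Fano threefold or an Enriques surface.
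\end{corollary}
\begin{proof}
By \cite[\S5]{Kr}, $\Ascr$ has the same Hochschild cohomology as $\Sigma$ in degrees $\le2$. Namely $\HH^{<0}(\Ascr)=0$ and $(\hh^0,\hh^1,\hh^2)=(1,0,12)$. As $13<22$, the second claim follows from Corollary \ref{cor:intrinsic}.

That Fano fourfolds can contain phantoms is known \cite{JS}; we recall an example containing $\Ascr$. The quartics through the ten points embed $\Sigma$ in $\PP^4$ as a Bordiga surface, whose ideal is generated by four cubics. The blow-up $W$ of $\PP^4$ along $\Sigma$ therefore lies in $\PP^4\times\PP^3$, and $-K_W=5H-E=2H+(3H-E)$ is the restriction of $\Oscr(2,1)$. So $W$ is Fano. By Orlov's blow-up formula $\Dscr^b(\Sigma)$ is admissible in $\Dscr^b(W)$.
\end{proof}

\begin{remark}\label{rem:limit}
The same argument applies to the orthogonal of any exceptional collection of maximal length and height $\ge4$ on a surface with $p_g=q=0$ and $\hh^2\le20$. It does not cover all known phantoms. For instance, the phantom of \cite{MXY} on the blow-up of $\PP^2$ in eleven points has $\hh^2=27$.
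\end{remark}

\section{Exceptional collections on Fano threefolds}
An exceptional collection on $X$ has length at most $\dim\HH_0(X)$. When equality holds, additivity shows that its orthogonal $\Ascr$ has $\HH_0(\Ascr)=0$. The following statement covers all strong collections of this length.

\begin{corollary}\label{cor:strong}
Let $X$ be a Fano threefold and let $(E_1,\dots,E_n)$ be an exceptional collection with $n=\dim\HH_0(X)$. Assume that $\Hom^i(E_a,E_b)=0$ for $i\ne0,1$. Then the collection is full if and only if its orthogonal $\Ascr$ has $\HH^{<0}(\Ascr)=0$. In particular its height is not positive.
\end{corollary}
\begin{proof}
Let $\Bscr$ be generated by the $E_a$. Then $\HH^*(\Bscr)$ is computed by a complex whose terms, indexed by chains $a_0<\dots<a_p$, are
\[
\Hom\bigl(\Hom^*(E_{a_{p-1}},E_{a_p})\otimes\cdots\otimes\Hom^*(E_{a_0},E_{a_1}),\ \Hom^*(E_{a_0},E_{a_p})\bigr)[-p].
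\]
By assumption these lie in non-negative degrees. So $\HH^{<0}(\Bscr)=0$, and the first claim follows from Theorem \ref{thm:main}.

If the height were positive, \eqref{eq:nhh} would give both $\HH^{<0}(\Ascr)=0$ and $\HH^0(\Ascr)\ne0$. This contradicts the first claim.
\end{proof}

For the four threefolds studied in \cite{NV} no assumption on the collection is needed. As in \cite{Po}, the numerical input is a theorem of Nogin.

\begin{theorem}[\cite{No1,No2}]\label{thm:nogin}
Let $X$ be $\PP^3$, $Q_3$, $V_5$ or $V_{22}$. The group generated by mutations, sign changes and isometries of the Euler form acts transitively on the semiorthogonal bases of $K_0(X)\cong\ZZ^4$.
\end{theorem}

\begin{theorem}\label{thm:four}
Let $X$ be as in Theorem \ref{thm:nogin}. An exceptional collection $(E_1,\dots,E_4)$ in $\Dscr^b(X)$ is full if and only if its orthogonal $\Ascr$ has $\HH^{-1}(\Ascr)=0$. In particular its height is not positive.
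\end{theorem}
\begin{proof}
Assume that $\Ascr\ne0$; we must show that $\HH^{-1}(\Ascr)\ne0$. By additivity $\HH_*(\Ascr)=0$. Let $Y\subset X$ be a very general anticanonical divisor. It has Picard rank $1$, see \cite[\S2]{Po}.

The classes $[E_i]$ have a unimodular Gram matrix, so they form a semiorthogonal basis of $K_0(X)$. Since $X$ has a full exceptional collection, Theorem \ref{thm:nogin} provides a full exceptional collection $(F_1,\dots,F_4)$ and an isometry $\varphi$ with $[E_i]=\pm\varphi[F_i]$.

Write $H^{\mathrm{even}}(X,\QQ)=\QQ[H]/(H^4)$, where $H$ generates $\Pic(X)$. The isometry $\varphi$ commutes with the Serre operator, which is multiplication by $-\exp(K_X)$. So $\varphi$ is multiplication by a polynomial in $H$. As it preserves the Euler form, this polynomial is $\pm\exp(aH+bH^3)$, and $a\in\ZZ$ because $\varphi[\Oscr_X]$ has an integral first Chern class. Replace $F_i$ by $F_i(aH)$. Since $H^3$ restricts to zero on $Y$, the Mukai vectors of $E_i|_Y$ and $F_i|_Y$ now agree up to sign.

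By Theorem \ref{thm:BB}, $E_i|_Y$ is a shift of $u_i(F_i|_Y)$ for some $u_i\in\Aut^0\Dscr^b(Y)$. Put $T_i=T_{F_i|_Y}$. Applying Proposition \ref{prop:factor} to the two decompositions of $\Dscr^b(X)$ gives
\[
T_\Ascr\,(u_1T_1u_1^{-1})\cdots(u_4T_4u_4^{-1})\cong-\otimes\omega_X|_Y[2]\cong T_1\cdots T_4.
\]
By Lemma \ref{lem:central} the $u_i$ become central modulo $\ker k$. Hence $k(T_\Ascr)=0$. Theorem \ref{thm:morse} and Proposition \ref{prop:cases}(1) now give $\HH^{-1}(\Ascr)\ne0$. The claim about the height follows from \eqref{eq:nhh} as in Corollary \ref{cor:strong}.
\end{proof}

\end{document}
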